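# A short proof that Kelley–Morse set theory does not prove class choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitman, Hamkins and Johnstone proved from a Mahlo cardinal that Kelley–Morse set theory does not prove class choice, even for a parameter-free first-order formula with index set $\omega$. We give a short proof from an inaccessible cardinal. In place of their generic Suslin trees we use the finite modifications of Cohen subsets of the inaccessible, so that the combinatorial work reduces to flipping one bit. The same construction gives the other five main theorems of their paper, three of them in stronger form.

## 1. Introduction

Kelley–Morse set theory, KM, consists of ZFC for sets, extensionality for classes, replacement for class functions, global choice, and comprehension for all second-order formulas with parameters. A formula is *first-order* if it has no class quantifiers. Write $Z_x=\{y:(x,y)\in Z\}$. The *class choice* scheme is
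$$\forall x\,\exists X\,\varphi(x,X)\ \to\ \exists Z\,\forall x\,\varphi(x,Z_x),$$
where $\varphi$ may have parameters. The *set-indexed* scheme restricts $x$ to a set.

**Theorem 1.** *If there is an inaccessible cardinal, then there are a parameter-free first-order formula $\varphi$ and a model of* KM *satisfying*
$$\forall n\in\omega\ \exists X\,\varphi(n,X)\quad\text{and}\quad\neg\,\exists Z\ \forall n\in\omega\ \varphi(n,Z_n).$$

### Previous results

With a Mahlo cardinal in place of the inaccessible, this is the main theorem of Gitman, Hamkins and Johnstone [GHJ, Theorems 3 and 20]. Their proof adds homogeneous $\kappa$-Suslin trees by conditions that carry automorphisms, and proves a chain condition for products of the trees by sealing antichains. It then codes the trees into the continuum function, using the Mahlo cardinal to show that the coding preserves their relevant properties. Finally it forces branches through the trees and passes to a symmetric submodel.

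Gitman, Hamkins and Karagila [GHK] give another failure of class choice, assuming only the consistency of KM. Using class club shooting, they obtain a class function $F:\mathrm{Ord}\to\omega$ whose fibres are all nonstationary. The resulting instance is first-order and indexed by $\omega$, but it has the class parameter $F$.

### What is new

Our proof uses only Cohen forcing, Easton's theorem and ordinal definability. It needs no Suslin trees, antichain sealing, club shooting or branch-preservation lemmas, and it removes the Mahlo cardinal.

It rests on one observation. If $\kappa$ has uncountable cofinality, then two functions on $\kappa$ differ finitely as soon as they differ finitely on every proper initial segment. So "$X$ is a finite modification of $g$" is a first-order statement about $X$ and a tree, and the tree does not tell which of its branches is $g$. This fails at $\omega$, where the tree is all of $2^{<\omega}$.

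Section 2 is the whole proof of Theorem 1. Section 3 derives the remaining main theorems of [GHJ].

The ingredients have known sources. The plan of finding $\omega$ many trees whose branches cannot be collected, and of coding the trees to remove the parameter, is from [GHJ]. Flipping bits of a Cohen generic goes back to Feferman [F], and coding into the continuum function to McAloon [M]. Our trees are coherent trees in the usual sense. Viewing a Cohen set as a tree together with a branch is an idea of Kunen [K].

### Standard facts used

**Ordinal definability** [J, Chapter 13]. Let $\mathrm{OD}(a)$ be the class of sets definable from ordinals and the single parameter $a$, which may be a tuple. This class, and a well-ordering of it, are definable uniformly from $a$. It includes $L$, and it contains every set definable from finitely many of its members.

**Easton's theorem** ([E]; see [J, Theorem 15.18] and its proof). Assume GCH. Let $E$ be a nondecreasing cardinal-valued function on a set of infinite regular cardinals, with $\operatorname{cf}E(\mu)>\mu$. Then the Easton product of the forcings $\mathrm{Add}(\mu,E(\mu))$ preserves cardinals and cofinalities and forces $2^\mu=E(\mu)$ for $\mu\in\operatorname{dom}E$. For such $\mu$, every subset of $\mu$ in the extension lies in the extension by the factors with index at most $\mu$.

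We speak of generic extensions of $L$ in the usual way. Formally, one works over a countable transitive model of a large enough finite fragment of ZFC + $V=L$ + "there is an inaccessible", which exists by reflection.

## 2. Proof of Theorem 1

Let $\kappa$ be inaccessible in $L$.

### Step 1. The trees

In $L$, let $\mathbb P$ be the set of partial functions from $\omega\times\kappa$ to $2$ of size less than $\kappa$, ordered by extension. Let $G$ be $\mathbb P$-generic. Since $\mathbb P$ is ${<}\kappa$-closed and has size $\kappa$, the model $L[G]$ satisfies GCH, $\kappa$ is inaccessible in it, and $V_\kappa^{L[G]}=L_\kappa$.

Put $g_n(\xi)=(\bigcup G)(n,\xi)$ and $g_{<m}=\langle g_n:n<m\rangle$. Define
$$T=\{(n,s)\in\omega\times2^{<\kappa}: s(\xi)\ne g_n(\xi)\text{ for only finitely many }\xi\in\operatorname{dom}s\}\subseteq L_\kappa .$$
A *branch* of the section $T_n$ is a function $b:\kappa\to2$ all of whose proper initial segments lie in $T_n$. In any extension in which $\kappa$ is regular, countable subsets of $\kappa$ are bounded, and therefore
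$$\text{the branches of }T_n\text{ are exactly the finite modifications of }g_n.\tag{1}$$

**Lemma 2.** *In $L[G]$, $g_m\notin\mathrm{OD}(T,g_{<m})$ for every $m$.*

*Proof.* Otherwise there are a formula $\psi$, an ordinal $\gamma$ and a condition $p\in G$ forcing that $\dot g_m$ is the unique $y$ with $\psi(y,\check\gamma,\dot T,\dot g_{<m})$. Choose $(m,\xi)\notin\operatorname{dom}p$, and obtain $G'$ from $G$ by flipping the bit at $(m,\xi)$. Then $G'$ is generic, $p\in G'$, and $L[G']=L[G]$. Moreover $G'$ gives the same $T$ and the same $g_{<m}$, but a different $g_m$. This contradicts uniqueness. ∎

### Step 2. Making $T$ definable

Let $x_\alpha$ be the $\alpha$-th element of $L$ in the canonical well-ordering, so that $L_\kappa=\{x_\alpha:\alpha<\kappa\}$. In $L[G]$, let $\mathbb Q$ be the Easton product for the nondecreasing function
$$E(\aleph_{\alpha+1})=\begin{cases}\aleph_{\alpha+3}&\text{if }x_\alpha\in T,\\ \aleph_{\alpha+2}&\text{if }x_\alpha\notin T\end{cases}\qquad(\alpha<\kappa).$$
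Easton supports are bounded in $\kappa$. So, omitting trivial coordinates, we have $\mathbb Q\subseteq V_\kappa^{L[G]}=L_\kappa$.

Let $H$ be $\mathbb Q$-generic over $L[G]$, and put
$$W=L[G][H],\qquad M=V_\kappa^W.$$
By Easton's theorem, $\kappa$ is inaccessible in $W$ and
$$T=\{x_\alpha:\alpha<\kappa\text{ and }M\models 2^{\aleph_{\alpha+1}}=\aleph_{\alpha+3}\}.$$
Thus $T$ is definable in $M$ without parameters. So "$X$ is a branch of $T_n$" is expressed over $M$ by a parameter-free first-order formula. This formula is our $\varphi(n,X)$.

**Lemma 3.** *The following hold in $W$.*

(a) $M\cup\{T\}\subseteq\mathrm{OD}(H)$.

(b) $g_m\notin\mathrm{OD}(H,g_{<m})$ *for every $m$.*

*Proof.* (a) We have just seen that $T$ is ordinal definable. A bounded subset of $\kappa$ lies in the extension by a proper initial part of the product $\mathbb Q$. It therefore has a name in $V_\kappa^{L[G]}=L_\kappa$, and so belongs to $\mathrm{OD}(H)$. Every element of $M$ is coded by a bounded subset of $\kappa$.

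(b) Otherwise, for some formula $\psi$ and ordinal $\gamma$, some $q\in H$ forces over $L[G]$ that $\check g_m$ is the unique $y$ with $\psi(y,\check\gamma,\dot H,\check g_{<m})$. Then, in $L[G]$, $g_m$ is the unique $z$ such that
$$q\Vdash_{\mathbb Q}\psi(\check z,\check\gamma,\dot H,\check g_{<m}).$$
But $q\in L$, and $\mathbb Q$ is definable in $L[G]$ from $T$ and $\kappa$. This contradicts Lemma 2. ∎

### Step 3. The model

Work in $W$, and define
$$\mathcal C_m=\mathcal P(M)\cap\mathrm{OD}(H,g_{<m}),\qquad \mathcal C=\bigcup_{m<\omega}\mathcal C_m .$$
The union is increasing. By (1), $\mathcal C_m$ is unchanged if $g_0,\dots,g_{m-1}$ are replaced by any other branches of $T_0,\dots,T_{m-1}$. Hence the sequence $\langle\mathcal C_m:m<\omega\rangle$ is definable from $H$, $T$ and $\kappa$. In particular,
$$\mathcal C\text{ and each }\mathcal C_m\text{ belong to }\mathrm{OD}(H).\tag{2}$$

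**The structure $(M,\mathcal C)$ satisfies KM.** Extensionality is clear. The set axioms and class replacement hold because $\kappa$ is inaccessible. By Lemma 3(a), the canonical well-ordering of $\mathrm{OD}(H)$ gives a global choice function on $M$, and this function lies in $\mathcal C_0$.

For comprehension, let $X\subseteq M$ be definable over $(M,\mathcal C)$ from finitely many sets and classes. For some $m$, all these parameters lie in $\mathrm{OD}(H,g_{<m})$. By (2), so does the structure $(M,\mathcal C)$ itself. Hence $X\in\mathcal C_m$.

**Class choice fails for $\varphi$.** For every $n$, the class $g_n\in\mathcal C_{n+1}$ satisfies $\varphi(n,g_n)$. On the other hand, (1) and Lemma 3(b) show that
$$\mathcal C_m\text{ contains no branch of }T_m.\tag{3}$$
Any $Z\in\mathcal C$ lies in some $\mathcal C_m$. Then $Z_m\in\mathcal C_m$, so $\varphi(m,Z_m)$ fails. This proves Theorem 1. ∎

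## 3. The other main theorems

**Theorem 4.** *Assume there is an inaccessible cardinal.*

(a) *There is a model of* KM *in which set-indexed class choice holds, but class choice fails for a parameter-free first-order formula.*

(b) *There is a model of* KM *in which parameter-free class choice holds, but class choice fails for a first-order formula with a class parameter and index set $\omega$.*

(c) *There is a model of* KM *whose internal ultrapower by any nonprincipal ultrafilter on $\omega$ is not a model of* KM.

(d) *If there is a measurable cardinal below an inaccessible, then there is a model of* KM *with a normal measure whose internal ultrapower embedding is not elementary in the second-order language.*

(e) *For the formula $\varphi$ of Section 2, the sentence $\forall n\in\omega\,\exists X\,\varphi(n,X)$ is not equivalent over* KM *to any $\Sigma^1_1$ sentence. Thus $\Sigma^1_1$ is not provably closed under bounded set quantifiers.*

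These correspond, in order, to Theorems 4–8 of [GHJ]. There, (a) assumes a Mahlo cardinal, the failing instance in (b) is $\Pi^1_1$ and indexed by $\mathrm{Ord}$, and the non-closure in (e) assumes a measurable with an inaccessible above it. The deductions of (c) and (d) below follow the ideas of [GHJ].

We use two variations of the construction.

**More trees.** We may replace the index set $\omega$ by any infinite regular $\lambda\le\kappa$, so that $m$ and $n$ range over $\lambda$. Only the justification of (2) needs an extra remark. For $m<\lambda$, any sequence of branches of the trees $T_n$, $n<m$, differs from $g_{<m}$ in fewer than $\kappa$ bits. The set of these bits lies in $M\subseteq\mathrm{OD}(H)$. So $\mathcal C_m$ is again independent of the choice of branches.

**No coding.** We may omit the Easton forcing and take $W=L[G]$, $M=L_\kappa$ and $H=T$. Then Lemma 3(a) is trivial, Lemma 3(b) is Lemma 2, and Step 3 is unchanged. The formula $\varphi$ now uses the class parameter $T$.

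### Proof of (a)

Take $\lambda=\kappa$. By (3), class choice fails for the formula "$x\in\mathrm{Ord}\to\varphi(x,X)$".

Suppose $(M,\mathcal C)\models\forall x\in a\,\exists X\,\psi(x,X,A)$, where $a\in M$. Since $\kappa$ is regular in $W$, a single $\mathcal C_m$ contains $A$ and a witness for each $x\in a$. Let $Z_x$ be the least witness in the canonical well-ordering of $\mathrm{OD}(H,g_{<m})$. By (2), the resulting class $Z$ belongs to $\mathcal C_m$. ∎

### Proof of (b)

Take $\lambda=\omega$ with no coding. We already have the required failure. Write $\mathcal C_m(G)$ and $\mathcal C(G)$ to show the dependence on the generic. Suppose $(L_\kappa,\mathcal C(G))\models\forall x\,\exists X\,\psi(x,X)$, where $\psi$ is parameter-free. It suffices to show that every $x$ has a witness in $\mathcal C_1(G)$, since we can then choose least witnesses as in (a).

Fix $x$, and choose $m\ge1$ such that $\mathcal C_m(G)$ contains a witness. Define $G^*$ by interleaving the first $m$ functions:
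$$g^*_0(m\cdot\xi+i)=g_i(\xi)\quad(i<m,\ \xi<\kappa),\qquad g^*_{k+1}=g_{m+k}\quad(k<\omega).$$
This comes from a constructible permutation of $\omega\times\kappa$, so $G^*$ is generic and $L[G^*]=L[G]$.

The finite modifications of $g_0^*$ are exactly the interleavings of finite modifications of $g_0,\dots,g_{m-1}$. So $T$ and its counterpart $T^*$ are ordinal definable from each other. It follows that $\mathcal C_{k+1}(G^*)=\mathcal C_{m+k}(G)$ for all $k$, and hence $\mathcal C(G^*)=\mathcal C(G)$. Therefore some $p\in G^*$ forces
$$\exists X\in\mathcal C_1(\dot G)\ \ (L_\kappa,\mathcal C(\dot G))\models\psi(\check x,X).$$

Let $d$ be the set of positions at which $p$ disagrees with $\bigcup G$. Then $d\in V_\kappa^{L[G]}=L_\kappa$. Flipping the bits in $d$ turns $G$ into a generic $G'$ with $p\in G'$ and $L[G']=L[G]$. As $d$ is ordinal definable, the parameters $(T,g_{<k})$ for $G$ and for $G'$ are ordinal definable from each other. So $\mathcal C_k(G')=\mathcal C_k(G)$ for all $k$. Since $p\in G'$, there is a witness for $x$ in $\mathcal C_1(G)$. ∎

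### Proof of (c) and (d)

Consider the model with $\lambda<\kappa$ trees, and let $U\in M$ be an ultrafilter on $\lambda$. The internal ultrapower has sets $[f]$, for functions $f\in M$ with domain $\lambda$, and classes $[F]$, for $F\in\mathcal C$. Membership is given by
$$[f]\in[F]\iff\{k<\lambda:f(k)\in F_k\}\in U.$$
Let $j$ be the ultrapower embedding. Łoś's theorem holds for first-order formulas with class parameters, by the usual induction.

Let $\theta(\eta,Y)$ be the first-order formula $\forall n<\eta\ \varphi(n,Y_n)$. For each $m<\lambda$, the sequence $g_{<m}$ gives a witness to $\exists Y\,\theta(m,Y)$. So the ultrapower satisfies $\exists Y\,\theta(j(m),Y)$.

*Claim. If $f:\lambda\to\lambda$ and $[f]>j(m)$ for all $m<\lambda$, then $\exists Y\,\theta([f],Y)$ fails in the ultrapower.*

Indeed, suppose $[F]$ is a witness, with $F\in\mathcal C_m$. There is $k$ such that $f(k)>m$ and $\theta(f(k),F_k)$ holds. Then $(F_k)_m\in\mathcal C_m$ is a branch of $T_m$, contrary to (3).

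For (c), take $\lambda=\omega$ and $U$ nonprincipal. By the claim, $\exists Y\,\theta(\eta,Y)$ defines the standard cut in the nonstandard natural numbers of the ultrapower. But KM proves induction for all second-order formulas, so the ultrapower is not a model of KM.

For (d), let $\delta<\kappa$ be measurable. Replace the ground model $L$ by an inner model $L[U]$ in which $U$ is a normal measure on $\delta$ [J, Chapter 19]. Take $\lambda=\delta$, use no coding, and put $H=(T,U)$. Lemma 3(a) holds because $M=V_\kappa^{L[U]}\subseteq\mathrm{OD}(U)$. Lemma 3(b) holds because the proof of Lemma 2 allows the additional ground-model parameter $U$.

So $(M,\mathcal C)$ satisfies KM, and $U$ is a normal measure in it. The model satisfies $\forall\eta<\delta\ \exists Y\,\theta(\eta,Y)$. By the claim, the corresponding statement about $j(\delta)$ and $j(T)$ fails in the ultrapower at $\eta=[\mathrm{id}]$. ∎

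### Proof of (e)

Use the model of Section 2. By (2), the verification of KM in Step 3 applies equally to each $(M,\mathcal C_m)$.

Suppose KM proves that $\forall n\in\omega\,\exists X\,\varphi(n,X)$ is equivalent to $\exists Y\,\sigma(Y)$, with $\sigma$ first-order. Both sentences hold in $(M,\mathcal C)$. A witness $Y$ lies in some $\mathcal C_m$, so both sentences hold in $(M,\mathcal C_m)$. This contradicts (3). ∎

## References

[E] W. B. Easton, *Powers of regular cardinals*, Ann. Math. Logic 1 (1970), 139–178.

[F] S. Feferman, *Some applications of the notions of forcing and generic sets*, Fund. Math. 56 (1965), 325–345.

[GHJ] V. Gitman, J. D. Hamkins and T. A. Johnstone, *Class choice and the surprising weakness of Kelley-Morse set theory*, arXiv:2601.23165 (2026).

[GHK] V. Gitman, J. D. Hamkins and A. Karagila, *Kelley-Morse set theory does not prove the class Fodor principle*, Fund. Math. 254 (2021), 133–154; arXiv:1904.04190.

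[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[K] K. Kunen, *Saturated ideals*, J. Symbolic Logic 43 (1978), 65–76.

[M] K. McAloon, *Consistency results about ordinal definability*, Ann. Math. Logic 2 (1971), 449–467.
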